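\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}^1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ac}{\mathcal{A}_\mathrm{clamp}}
\newcommand{\Ap}{\mathcal{A}_\mathrm{pin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rigidity of elastic curves by moving a short arc]{Rigidity principles for elastic curves by moving a short arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
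\keywords{Stability; elastica; $p$-elastica; bending energy; rearrangement.}
\subjclass[2020]{49Q10, 53A04.}

\begin{abstract}
We give a short, self-contained proof of the four rigidity principles of Miura and Yoshizawa for minimizers of curvature energies among planar curves of fixed length.
The three principles on local minimizers follow from one operation: delete a short arc and insert an arc of the same length elsewhere.
In the clamped case this needs no symmetry or periodicity.
For the pinned loop, previously the hardest case, it reduces the proof to choosing the position of one inserted segment.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An elastic energy usually has many critical points, and one would like to see from the shape of a critical point that it cannot be a minimizer.
We study this question for the energy
\[
\F(\gamma):=\int_0^L f(|k|)\,ds
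\]
of an arclength parametrized planar curve $\gamma$ of fixed length $L$.
Here $k$ is the signed curvature and $f:[0,\infty)\to[0,\infty]$ is a Borel function.
Global minimizers are called \emph{minimal}, and local minimizers \emph{stable}.
The model case $f(x)=x^p$ with $1<p<\infty$ is the \emph{$p$-bending energy} $\B_p$.
Its critical points are the \emph{$p$-elasticae}, and for $p=2$ they are Euler's elasticae.

Miura and Yoshizawa \cite{MY} proved four necessary conditions for minimality and stability, valid for a large class of $f$.
These led to the classification of stable closed and pinned $p$-elasticae \cite{MY,MYdeg,MYflat} and were also applied to a length-penalized problem \cite{MuY}.
We know of no later proof that simplifies the original one.

In this paper we prove all four principles, three of them in a stronger form.
The proofs use only elementary calculus and quote no other result.
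The simplification lies in the two principles that had long proofs, on inflection points and on loops.
The other two were already proved by a single move in \cite{MY}, and we keep those moves.

Section~\ref{sec:main} states the results and compares our arguments with earlier ones.
Section~\ref{sec:pre} contains the only lemma.
The clamped and pinned principles are proved in Sections~\ref{sec:clamped} and \ref{sec:pinned}, and Section~\ref{sec:p} applies them to $p$-elasticae.
Statement numbers in the papers of Miura and Yoshizawa refer to the arXiv versions.

\section{Main results}\label{sec:main}

For Euler's elastica the stability theory goes back to Born \cite{Born}.
Maddocks \cite{Mad} showed by linear analysis that pinned higher modes are unstable, and that the first mode becomes unstable once its endpoints pass each other and a loop forms.
Sachkov \cite{Sac1,Sac2} showed by optimal control that a minimal clamped elastica spans at most one period, and that a stable one has at most two interior inflection points.
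The principles of \cite{MY} extend these four facts to general $f$.

\subsection{Rigidity principles: Clamped case}

We identify $\R^2$ with $\C$.
Fix $p\in(1,\infty)$, points $P_0,P_1$ with $|P_0-P_1|<L$, and unit vectors $V_0,V_1$.
The admissible classes are
\begin{align*}
\Ap&:=\{\gamma\in W^{2,p}(0,L;\R^2) : |\gamma'|\equiv1,\ \gamma(0)=P_0,\ \gamma(L)=P_1\},\\
\Ac&:=\{\gamma\in\Ap : \gamma'(0)=V_0,\ \gamma'(L)=V_1\},
\end{align*}
both with the $W^{2,p}$-topology.
We write $C^2$ for $C^2([0,L];\R^2)$.

\begin{theorem}[{\cite[Theorem 2.1]{MY}}]\label{thm:global}
Assume that all minimal curves in $\Ac$ are $C^2$.
Let $\gamma\in\Ac$ satisfy
\[
\gamma'(s_1)=\gamma'(s_2),\qquad k(s_1)+k(s_2)\neq0
\]
for some $0\le s_1<s_2\le L$ with $s_2-s_1<L$.
Then $\gamma$ is not minimal in $\Ac$.
\end{theorem}

The principles on stability in \cite{MY} concern the following curves.

\begin{definition}\label{def:wp}
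A curve is \emph{well-periodic} with \emph{antiperiod} $T>0$ if $k(s)=\Phi(s-s_0)$ for some $s_0\in\R$ and some continuous odd function $\Phi$ with $\Phi(\cdot+T)=-\Phi$ and zero set $T\Z$.
It is \emph{$\frac m2$-fold} if moreover $k(0)=0$ and $L=mT$, where $m$ is a positive integer.
\end{definition}

By an \emph{inflection point} of a $C^2$-curve we mean a point $s_*\in(0,L)$ such that $k$ is strictly positive on one side of $s_*$ and strictly negative on the other, in a punctured neighborhood of $s_*$.
In each of the next three theorems, the last sentence contains the corresponding theorem of \cite{MY}.

\begin{theorem}[{cf.\ \cite[Theorem 2.3]{MY}}]\label{thm:local}
Let $\A$ be $\Ac$ or $\Ap$, and assume that all stable curves in $\A$ are $C^2$.
If $\gamma\in\A\cap C^2$ has an inflection point $s_*$, and $\gamma'(t)=\gamma'(s_*)$ for some $t\in[0,L]\setminus\{s_*\}$, then $\gamma$ is unstable in $\A$.

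In particular, a well-periodic $\gamma\in\A$ is unstable if $k$ has zeros $s_1<s_2<s_3$ in $[0,L]$ with $s_3-s_1<L$.
\end{theorem}

\subsection{Rigidity principles: Pinned case}

The next principle uses the natural boundary condition.

\begin{theorem}[{cf.\ \cite[Theorem 2.7]{MY}}]\label{thm:wave}
Assume that all stable curves in $\Ap$ are $C^2$ and satisfy $k(0)=k(L)=0$.
If $\gamma\in\Ap$ has $\gamma'(0)=\gamma'(L)$ and does not begin with a straight segment, then $\gamma$ is unstable in $\Ap$.

In particular, every $1$-fold well-periodic $\gamma\in\Ap$ is unstable.
\end{theorem}

The last principle assumes no regularity of minimizers.
As in \cite{MY}, a strictly convex $f$ is understood to be real-valued.

\begin{theorem}[{cf.\ \cite[Theorem 2.8]{MY}}]\label{thm:loop}
Assume that $f$ is strictly convex on $[0,\infty)$, and let $\gamma\in\Ap$ be a $\frac12$-fold well-periodic curve.
If the function $\gamma'\cdot(P_1-P_0)$ does not attain its minimum at $s=0$, then $\gamma$ is unstable in $\Ap$.

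In particular, $\gamma$ is unstable if it is not injective on $(0,L)$ and $\gamma'(0)\cdot(P_1-P_0)>0$.
\end{theorem}

\subsection{Consequences for $p$-elasticae}

Together with the known list of critical points, recalled in Section~\ref{sec:p}, these theorems give the following.

\begin{corollary}[{\cite[Theorems 2.9, 2.11 and 2.13]{MY}}]\label{cor:p}
Let $\F=\B_p$.
\begin{itemize}
\item[(i)] If $P_0=P_1$ and $V_0=V_1$, then the stable curves in $\Ac$ are exactly the circles, covered any number of times, and the once covered figure-eight $p$-elasticae.
\item[(ii)] A stable curve in $\Ap$ is either minimal or a flat-core $p$-elastica.
In the second case no loop touches an endpoint, and no two loops of opposite directions are adjacent.
The second case does not occur if $|P_0-P_1|<L/(p-1)$, hence never for $p\le2$.
\end{itemize}
\end{corollary}

\subsection{The idea and its precedents}

We keep the basic trick of \cite{MY}: a competitor that has the same energy as a minimizer, but less regularity than minimizers must have, gives a contradiction.
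That paper in turn credits \cite{AKS} for a direct geometric proof of instability.
The competitors for Theorems~\ref{thm:global} and \ref{thm:wave} are also those of \cite{MY}.

For Theorem~\ref{thm:local}, the original proof turns a whole period through the angle $\pi$, and needs the symmetry of the curve to see that this is a small perturbation.
We move only a short arc around one inflection point, which is a small perturbation of any $C^2$-curve.
This rearrangement appears in \cite[Proposition 6.4]{MY} as a special construction for two adjacent flat-core loops.
Our observation is that it requires only one repeated tangent.
It therefore replaces the turning argument and the symmetry lemma, and flat-core curves need no separate construction.

For Theorem~\ref{thm:loop}, the original proof extends the curve by reflection, shifts the parameter interval, trims it to restore the distance between the endpoints, and dilates the loop to restore the length.
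We delete the initial arc of length $\eps$ and insert one tangent segment of length $\eps$.
The length is unchanged, and the position of the segment is a free parameter that restores the distance between the endpoints.
This is in the spirit of the classical needle variations.
Tangent segments are inserted for other purposes in \cite{MYflat}, and cut points are chosen by a topological argument in \cite{Alese}.
We have not seen the present construction elsewhere.

\section{Preliminary}\label{sec:pre}

We cut and paste the unit tangent $\tau:=\gamma'=e^{i\theta}$, where $\theta'=k$, instead of the curve itself.
A path $\tau\in W^{1,p}(0,L;\Sp)$ determines the curve $\gamma(s)=P_0+\int_0^s\tau$, and
\begin{equation}\label{eq:add}
\gamma(L)-P_0=\int_0^L\tau\,ds,\qquad \F(\gamma)=\int_0^L f(|\tau'|)\,ds.
\end{equation}
We write $\tau_1\oplus\tau_2$ for the path that runs through $\tau_1$ and then $\tau_2$.
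It is of class $W^{1,p}$ if both pieces are and $\tau_1$ ends where $\tau_2$ begins.
Neither integral in \eqref{eq:add} changes when pieces of $\tau$ are reordered or run backwards.

\begin{lemma}\label{lem}
Let $\gamma\in C^2$ have unit tangent $\tau$, and put $M:=\max|k|$.
For a sequence $\eps\to0$, let $\tau_\eps:[0,L]\to\Sp$ be a continuous path obtained from $\tau$ by deleting a piece of duration $\eps$ and inserting, at any place, an $M$-Lipschitz path of duration $\eps$.
Then the corresponding curves $\gamma_\eps$ converge to $\gamma$ in $W^{2,p}$.

If moreover $\gamma$ is stable in $\A\in\{\Ac,\Ap\}$, and $\gamma_\eps\in\A$ with $\F(\gamma_\eps)\le\F(\gamma)$, then $\gamma_\eps$ is stable for small $\eps$.
\end{lemma}

\begin{proof}
Off the inserted interval, $\tau_\eps$ consists of at most three pieces of $\tau$, each shifted by $0$ or $\pm\eps$.
There $\tau_\eps-\tau$ and $\tau_\eps'-\tau'$ are uniformly small, since $\tau$ and $\tau'$ are uniformly continuous.
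On the inserted interval, of length $\eps$, they are bounded by $2$ and $2M$.
Hence $\tau_\eps\to\tau$ in $W^{1,p}$.
Finally, if $\gamma$ minimizes $\F$ on an open set $U\subset\A$, then so does every $\gamma_\eps\in U$ with $\F(\gamma_\eps)\le\F(\gamma)$.
\end{proof}

For a well-periodic curve, the relation $\Phi(\cdot+T)=-\Phi$ shows that every interior zero of $k$ is an inflection point.
It also shows that $k$ has integral zero over each interval of length $2T$, so that
\begin{equation}\label{eq:period}
\tau(s+2T)=\tau(s)\qquad\text{for } 0\le s\le L-2T.
\end{equation}

\section{The clamped boundary condition}\label{sec:clamped}

\subsection{Minimality}

Here one piece of the tangent is run backwards.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that $\gamma$ is minimal, hence $C^2$.
Replace $\tau(s)$ by $\tau(s_1+s_2-s)$ on $[s_1,s_2]$.
Since $\tau(s_1)=\tau(s_2)$, the new path is continuous and has the same end values.
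By \eqref{eq:add} it defines another minimal curve in $\Ac$.
Its curvature on $(s_1,s_2)$ is $-k(s_1+s_2-s)$, so it jumps by $\pm(k(s_1)+k(s_2))\ne0$ at whichever of $s_1,s_2$ lies in $(0,L)$.
At least one of them does, which contradicts the assumed regularity.
\end{proof}

\subsection{Stability}

Near an inflection point the tangent traces a short closed path in $\Sp$.
We move this path to the other place where the same tangent occurs.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The angle $\theta$ has a strict local extremum at $s_*$.
So there are $a<s_*<b$, arbitrarily close to $s_*$, with
\[
\tau(a)=\tau(b),\qquad k(a)k(b)<0,\qquad t\notin[a,b].
\]
Delete $\tau|_{[a,b]}$, and insert at $t$ the path
\[
\tau|_{[s_*,b]}\oplus\tau|_{[a,s_*]},
\]
which begins and ends at $\tau(s_*)=\tau(t)$.
The result is continuous and has the same end values as $\tau$, even if $t\in\{0,L\}$.
It is a reordering of pieces of $\tau$, so it defines a curve in $\A$ with the same energy as $\gamma$.
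If $\gamma$ were stable, then by Lemma~\ref{lem} this curve would be stable for small $b-a$, hence $C^2$.
But its curvature jumps from $k(b)$ to $k(a)$ inside the inserted path.

In the well-periodic case, $s_1$ and $s_1+2T\le s_3$ are zeros of $k$ with the same tangent, by \eqref{eq:period}.
Since $2T<L$, one of them lies in $(0,L)$.
Take it as $s_*$ and the other as $t$.
\end{proof}

\section{The pinned boundary condition}\label{sec:pinned}

In both proofs the deleted piece is $\tau|_{[0,\eps]}$.

\subsection{Waves}

Here the deleted piece is put back at the other end.

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Suppose that $\gamma$ is stable, hence $C^2$, and take a sequence $\eps\to0$ with $k(\eps)\ne0$.
The path $\tau|_{[\eps,L]}\oplus\tau|_{[0,\eps]}$ is continuous and defines a curve in $\Ap$ with the same energy.
By Lemma~\ref{lem} this curve is stable for small $\eps$, although its curvature at $0$ is $k(\eps)\neq0$.
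This is a contradiction.

A $1$-fold curve has $\tau(0)=\tau(L)$ by \eqref{eq:period}, and $k\neq0$ on $(0,T)$.
\end{proof}

\subsection{Loops}

Here the deleted piece is replaced by a cheaper one.

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
The assumption forces $P_0\ne P_1$, so we may take $P_0=0$ and $P_1=l>0$.
Put $u:=\re\tau$.
By assumption there is $t_1\in(0,L]$ with $u(t_1)<u(0)$.
Such a point exists in the special case of the theorem: there $u(0)>0$, while $u$ has mean zero between two parameters with the same image.

Since $\gamma$ is $\frac12$-fold, we have $k=\pm\Phi$ and $T=L$.
Thus $k\ne0$ on $(0,L)$ and $k(L-s)=k(s)$.
Hence $\theta(s)+\theta(L-s)$ is constant, that is, $\tau(L-s)=\omega\,\overline{\tau(s)}$ for a constant $\omega$.
Integration gives $l=\omega l$, so $\omega=1$ and
\begin{equation}\label{eq:sym}
u(L-s)=u(s).
\end{equation}

Let $0<\eps<\min\{t_1,L/2\}$, and let $\eta:[0,\eps]\to\Sp$ be a Lipschitz path from $1$ to $1$.
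For $t\in[\eps,L]$ put
\[
\tau_t:=\tau|_{[\eps,t]}\oplus\tau(t)\eta\oplus\tau|_{[t,L]},\qquad
z(t):=\int_0^L\tau_t=l-\int_0^\eps\tau+\tau(t)\int_0^\eps\eta .
\]

\emph{A straight segment.}
First take $\eta\equiv1$.
Then $z(t_1)=l+\eps(\tau(t_1)-\tau(0))+o(\eps)$, so for small $\eps$
\begin{equation}\label{eq:short}
|z(t_1)|=l+\eps\big(u(t_1)-u(0)\big)+o(\eps)<l.
\end{equation}
Since $\theta$ is strictly monotone, $u$ is not constant on $[0,\eps]$, and it exceeds its mean over $[0,\eps]$ at some $\sigma\in[0,\eps]$.
By \eqref{eq:sym}, the point $t_2:=L-\sigma$ satisfies
\begin{equation}\label{eq:long}
|z(t_2)|\ge\re z(t_2)=l-\int_0^\eps u+\eps u(\sigma)>l.
\end{equation}
As $z$ is continuous, some $t$ has $|z(t)|=l$.
The rotated path $\frac{l}{z(t)}\tau_t$ then defines a curve $\gamma_\eps\in\Ap$.
The rotation tends to the identity because $|z(t)-l|\le2\eps$, so $\gamma_\eps\to\gamma$ in $W^{2,p}$ by Lemma~\ref{lem}.
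The energy $\F(\gamma)$ is finite, since $f$ is bounded on $[0,M]$, and
\begin{equation}\label{eq:energy}
\F(\gamma_\eps)-\F(\gamma)=\int_0^\eps\big(f(|\eta'|)-f(|k|)\big)\,ds.
\end{equation}
If $f(0)<f(x)$ for all $x>0$, this is negative and the proof is finished.

\emph{General $f$.}
A strictly convex $f$ is continuous on $(0,\infty)$ and takes each value at most twice.
Hence $f(|k|)$ is continuous and nonconstant on $(0,\eps]$, and $|k|$ takes there a value $c\in(0,M]$ with $\eps f(c)<\int_0^\eps f(|k|)$.
Replace the segment by the wiggle
\[
\eta(s):=\exp\big(ic\,\dist(s,\tfrac{\eps}{n}\Z)\big),\qquad s\in[0,\eps].
\]
It runs from $1$ to $1$ and has $|\eta'|=c$ a.e.
For fixed $\eps$ it tends uniformly to $1$ as the integer $n$ tends to infinity.
So for large $n$ the strict inequalities $|z(t_1)|<l<|z(t_2)|$ from \eqref{eq:short} and \eqref{eq:long} persist.
We obtain $\gamma_\eps\in\Ap$ with $\gamma_\eps\to\gamma$ as before, and \eqref{eq:energy} is negative by the choice of $c$.
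\end{proof}

\begin{remark}
The proof in \cite{MY} subtracts $f(0)$ from $f$ and then uses $f\ge0$, so as written it treats integrands with their minimum at $0$.
For these, including every $\B_p$, the straight segment suffices.
The wiggle is needed only for integrands such as $(x-1)^2$, which the statement also allows.
\end{remark}

\begin{remark}
Theorem~\ref{thm:loop} also holds for every Borel $f$ such that stable curves in $\Ap$ are $C^2$.
Indeed, $|k|$ always takes a value $c>0$ on $(0,\eps]$ with $\eps f(c)\le\int_0^\eps f(|k|)$.
The wiggle then gives curves $\gamma_\eps\to\gamma$ with $\F(\gamma_\eps)\le\F(\gamma)$ whose curvature jumps between $c$ and $-c$.
If $\gamma$ were stable, these would be stable for small $\eps$, a contradiction.
So the loop principle holds under the same kind of hypothesis as the other three.
\end{remark}

\section{Application to planar $p$-elasticae}\label{sec:p}

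Only this section relies on other papers.
We use the following facts on critical points and global minimizers of $\B_p$, with $r:=|P_0-P_1|/L$.

\begin{itemize}
\item[(a)] Stable curves in $\Ac$ or $\Ap$ are $p$-elasticae and are $C^2$ \cite[Theorem 1.7]{MYclass}.
In $\Ap$ they satisfy $k(0)=k(L)=0$ \cite{MYpin}.

\item[(b)] A closed planar $p$-elastica is an $m$-fold circle or an $m$-fold figure-eight \cite[Theorem 5.6]{MYclass}.
The latter has rotation number $0$, is well-periodic with $L=2mT$, and is determined by $m$ and $L$ up to isometry and reparametrization.

\item[(c)] A pinned $p$-elastica is a $(p,r,n)$-arc, a $(p,r,n)$-loop with $r>0$, or a flat-core curve, the last only if $r\ge\frac1{p-1}$.
The $(p,r,1)$-arcs are the minimal curves.
Arcs and loops are $\frac n2$-fold well-periodic.
For a $(p,r,1)$-loop, $\gamma'(L/2)$ has the direction of $P_0-P_1$ and $\gamma'(0)$ does not.
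A flat-core curve is a chain of loops and segments, possibly of length zero.
Its curvature has a strict sign inside each loop, which we call the direction of that loop, and its tangent is the same at the ends of all the pieces.
See \cite[Theorems 1.1 and 1.4]{MYpin} and the parametrizations in \cite[Definition 3.2]{MYpin}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
By (a) and the strict convexity of $x^p$, the assumptions on $f$ in Theorems~\ref{thm:local}, \ref{thm:wave} and \ref{thm:loop} hold.

(i) By invariance under rigid motions, a stable curve in $\Ac$ is stable among all closed curves of length $L$, so it appears in (b).
An $m$-fold figure-eight with $m\ge2$ has three zeros of $k$ spanning a length $2T<L$, and Theorem~\ref{thm:local} excludes it.
For the converse we argue as in \cite[Proposition 6.1]{MY}.
The rotation number is preserved under $C^1$-convergence.
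So the direct method gives a minimizer for each rotation number, and every such minimizer is stable.
By the first part it is a circle, or a once covered figure-eight if the rotation number is $0$.
All curves on this list with the same rotation number have the same energy, so all of them are stable.

(ii) Theorem~\ref{thm:local} excludes arcs and loops with $n\ge3$, Theorem~\ref{thm:wave} excludes those with $n=2$, and Theorem~\ref{thm:loop} excludes the loop with $n=1$.
Now let $\gamma$ be flat-core, so that $\gamma'(0)=\gamma'(L)$.
If a loop touches an endpoint, then Theorem~\ref{thm:wave} applies, after reversing the orientation if necessary.
If two loops of opposite directions are adjacent, then their junction is an inflection point with tangent $\gamma'(0)$, and Theorem~\ref{thm:local} applies with $t=0$.
\end{proof}

\end{document}
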